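\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\NR}{NR}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}

\title[Counting augmentations of Legendrian graphs]{A short proof that ruling polynomials count augmentations of Legendrian graphs}
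\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of An, Bae and Su that the augmentation number of a bordered Legendrian graph is a normalization of its ruling polynomial. The proof works on the given front, with vertices of any type, and moves nothing by isotopy. An augmentation at a vertex affects the rest of the front only through an isomorphism between two homology groups. This reduces the count at the vertex to the count for a positive braid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic invariants of a Legendrian knot in the standard contact three-space are its Chekanov--Eliashberg differential graded algebra (DGA) \cite{Che} and the normal rulings of its front \cite{CP,Fuc}. Ng and Sabloff \cite{NS} showed that the rulings determine the normalized number of augmentations of the DGA over $\FF_2$. Henry and Rutherford \cite{HR} proved this over every finite field, and Su \cite{Su} extended it to tangles.

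Both invariants make sense for Legendrian graphs. The DGA of a graph, due to An and Bae \cite{AB}, has infinitely many generators at each vertex. The rulings of a graph, due to An, Bae and K\'alm\'an \cite{ABK}, are those of the marked links obtained by resolving the vertices. For a \emph{bordered} graph, whose front may end on two vertical lines, An, Bae and Su \cite{ABS} defined an augmentation number and a two-variable ruling polynomial. We give a new proof of their theorem relating the two.

\begin{maintheorem}[Theorem~\ref{thm:main}, Proposition~\ref{prop:gluing}, Corollary~\ref{cor:invariance}]
Let $\cT$ be a bordered Legendrian graph with a Maslov potential and $B$ base points, and let $\rho_\sL,\rho_\sR$ be normal rulings of its borders. Put
\[
\hat B=B+\sum_v\frac{\val(v)}2,\qquad d=\max\deg_z\langle\rho_\sL|R(\cT;z^2,z)|\rho_\sR\rangle .
\]
Then for every finite field $\FF_q$, with $z=q^{1/2}-q^{-1/2}$,
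\begin{equation}\label{eq:main}
\aug(\cT;\rho_\sL,\rho_\sR;\FF_q)=q^{-\frac{d+\hat B}2}z^{\hat B}\langle\rho_\sL|R(\cT;q,z)|\rho_\sR\rangle .
\end{equation}
The augmentation number and the ruling polynomial are Legendrian isotopy invariants. For a concatenation $\cT=\cT^1\cdot\cT^2$, and with $q,z$ independent variables,
\begin{equation}\label{eq:gluing}
\langle\rho_\sL|R(\cT)|\rho_\sR\rangle=\sum_\rho\langle\rho_\sL|R(\cT^1)|\rho\rangle\langle\rho|R(\cT^2)|\rho_\sR\rangle ,
\end{equation}
where $\rho$ runs over the normal rulings of the common border.
\end{maintheorem}

The proof in \cite{ABS} first establishes the invariance of bordered DGAs and of their augmentation varieties. Together with the invariance of rulings, this allows every vertex to be moved into a special position. The argument then needs a normal form for the periodic complexes at a vertex, Su's analysis of crossings and cusps, and a comparison of returns with departures.

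Our proof of \eqref{eq:main} takes none of these as input. It rests on three observations.
\begin{enumerate}
\item A cusp with a base point behaves as a bivalent vertex. So only crossings and vertices have to be treated.
\item The equations at a vertex are solvable exactly when a certain chain map $f$ is a quasi-isomorphism, and the remaining unknowns contribute a fixed power of $q$. The rest of the front sees $f$ only through its action on homology. The Bruhat decomposition converts that action into the braid that occurs in the resolution of the vertex.
\item After rescaling by an interlacing number, augmentations and rulings agree one slice at a time. At a vertex, the leftover exponent depends only on an Euler characteristic.
\end{enumerate}
Apart from the definitions, \eqref{eq:main} uses only the Bruhat decomposition and the Lang--Weil estimate. For the invariance statement we quote the invariance of rulings from \cite{ABK}, as \cite{ABS} does. The invariance of augmentation numbers then follows from \eqref{eq:main}.

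Several ideas come from earlier work. Counting slice by slice with Barannikov's normal form \cite{Bar} is the method of \cite{HR,Su}, and the orbit sizes and crossing counts that we reprove are found in \cite{Su}. The interlacing number goes back to \cite{NS}, and rescaling at base points is standard \cite{NR}. The chain map \eqref{eq:phi} appears in \cite[Appendix~B.2]{ABS}. That appendix also stratifies the augmentations at a general vertex, by lengthy matrix computations, and leaves the corresponding identity of exponents unproved.

The closest work in spirit concerns tangles without vertices. Haiden \cite{Hai} describes them by quasi-isomorphisms between complexes with complete flags, with crossings acting as Hecke operators. Gorsky and Haiden \cite{GH} normalize counts by half-densities so that they can be checked on elementary tangles, and they suggest graphs as a possible extension. Our rescaling is an elementary form of their normalization. The new part here is the treatment of a vertex in Propositions~\ref{prop:vertex} and~\ref{prop:local}.

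\subsection*{Organization}
Section~\ref{sec:prelim} fixes conventions and collects the linear algebra. In Section~\ref{sec:aug} we count augmentations at a crossing and at a vertex. In Section~\ref{sec:rulings} we compare these counts with rulings and prove the Main Theorem. Section numbers of \cite{ABS} refer to the arXiv version of November 2019.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bordered Legendrian graphs}
We identify $\cT$ with its front in a vertical strip. Crossings, cusps, vertices and base points have distinct $x$-coordinates, except that a base point may lie at a cusp. The \emph{edges} are the arcs between vertices, base points and border points. As in \cite{ABS}, an edge that contains a right cusp must end at a vertex or a base point. The front is \emph{elementary} if it has just one crossing, cusp, vertex or base point.

A \emph{Maslov potential} $\mu$ is an integer-valued function, locally constant away from cusps and vertices, that is larger by one on the upper branch of each cusp. It is fixed throughout and omitted from the notation. On a generic vertical line we number the strands from the top and write $\mu_1,\mu_2,\dots$ for their potentials. A crossing of the strands $k,k+1$ has \emph{degree} $\mu_k-\mu_{k+1}$, read on its left.

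A vertex $v$ of \emph{type} $(\ell,r)$ has left half-edges $1,\dots,\ell$ and right half-edges $\ell+1,\dots,n$, each listed from the top, where $n=\ell+r$. Put
\[
\bar\mu_a=\mu_a+1\quad(1\le a\le\ell),\qquad \bar\mu_a=\mu_a\quad(\ell<a\le n),\qquad \bar\mu_{a+n}=\bar\mu_a-2 .
\]

\subsection{Pairings and interlacing numbers}
A \emph{pairing} for $\mu=(\mu_1,\dots,\mu_n)$ is an involution $\rho$ of $\{1,\dots,n\}$ with $\mu_a=\mu_{\rho(a)}+1$ whenever $a<\rho(a)$. We call $(a,a')=(a,\rho(a))$ a \emph{bar}, with \emph{upper end} $a$ and \emph{lower end} $a'$. Two bars are \emph{interlaced} if $a<b<a'<b'$. The pairings without fixed points are the \emph{normal rulings}, and they form the set $\NR(\mu)$. At a vertex we put $\NR(v)=\NR(\bar\mu_1,\dots,\bar\mu_n)$.

\begin{definition}\label{def:A}
Let $A(\rho)$ be the number of pairs $i<j$ with $\mu_i=\mu_j$ such that either
\begin{itemize}
\item $i$ is a lower end, or
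\item $j$ is an upper end, and $i$ is fixed or $\rho(i)>\rho(j)$.
\end{itemize}
For $\rho\in\NR(v)$, put
\[
A_v(\rho)=A(\rho)+\#\{(i,j)\mid i\text{ is a lower end},\ j>n,\ \bar\mu_i=\bar\mu_j\}.
\]
\end{definition}

These are the numbers $A_b(\rho)$ and $A_v(\rho)$ of \cite[\S4.1, \S5.3]{ABS}. To put them in a more convenient form, let $\theta(m)=(-1)^m$ for $m\le0$ and $\theta(m)=0$ for $m>0$, and let $\eta(m)=\theta(m)+\theta(1-m)$. Then
\begin{equation}\label{eq:theta}
\theta(m)+\theta(m+1)=\one_{m=0},\qquad 2\theta(m)-\eta(m)=(-1)^m,\qquad \eta(-m)=-\eta(m)\ \ (m\ne0).
\end{equation}

\begin{definition}
The \emph{interlacing number} $\iota(\rho)$ is the sum of the following terms:
\begin{itemize}
\item $\eta(\mu_a-\mu_b)$ for each two interlaced bars, where $(a,a')$ is one of them and $b$ is the end of the other that lies between $a$ and $a'$;
\item $\eta(\mu_a-\mu_b)$ for each bar $(a,a')$ and each fixed point $b$ with $a<b<a'$;
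\item $\theta(\mu_a-\mu_b)$ for each two fixed points $a<b$.
\end{itemize}
The choice of bar in the first item is immaterial, since $\eta(m)=\eta(1-m)$.
\end{definition}

\begin{lemma}\label{lem:A}
We have $A(\rho)=\Theta(\mu)-\iota(\rho)$ and $A_v(\rho)=\Theta_v-\iota(\rho)$, where
\[
\Theta(\mu)=\sum_{1\le i<j\le n}\theta(\mu_i-\mu_j),\qquad \Theta_v=\sum_{i=1}^n\sum_{j>i}\theta(\bar\mu_i-\bar\mu_j).
\]
\end{lemma}

\begin{proof}
A single bar contributes nothing to $\Theta$, $A$ or $\iota$. Take two orbits of $\rho$ with top elements $a<b$, and put $m=\mu_a-\mu_b$. By \eqref{eq:theta}, they contribute as follows, where a letter without a primed partner is a fixed point.
\[
\begin{array}{l|c|c}
\text{order}&\text{to }\Theta&\text{to }A\\ \hline
a\,a'\,b\,b'&\one_{m=0}+\one_{m=1}&\one_{m=0}+\one_{m=1}\\
a\,b\,b'\,a'&2\cdot\one_{m=0}&2\cdot\one_{m=0}\\
a\,b\,a'\,b'&\one_{m=0}+\eta(m)&\one_{m=0}\\
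a\,b\,b'&\one_{m=0}&\one_{m=0}\\
a\,a'\,b&\one_{m=1}&\one_{m=1}\\
a\,b\,a'&\eta(m)&0\\
a\,b&\theta(m)&0
\end{array}
\]
In each row the difference is the contribution to $\iota$. At a vertex, a bar $(a,a')$ and an index $j>n$ contribute $\one_{\bar\mu_{a'}=\bar\mu_j}$ to both $\Theta_v$ and $A_v$.
\end{proof}

\subsection{Morse complexes}
Let $C$ be a graded vector space with basis $e_1,\dots,e_n$, where $|e_a|=-\mu_a$. Matrices act on row vectors, so the $(a,b)$ entry has degree $\mu_a-\mu_b$. A \emph{Morse differential} is a strictly upper triangular matrix $\delta$ of degree $1$ with $\delta^2=0$. It makes $C$ a \emph{Morse complex}, that is, a complex with a complete flag of subcomplexes $\langle e_j,\dots,e_n\rangle$. Isomorphisms of Morse complexes are the invertible upper triangular chain maps of degree $0$. For an interval $I$, let $C_I$ be the subquotient spanned by the $e_j$ with $j\in I$.

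For a pairing $\rho$, let $\delta_\rho$ send $e_a$ to $e_{a'}$ for each bar $(a,a')$ and kill the other basis vectors. Let $\cO_\rho$ be the set of Morse differentials isomorphic to $\delta_\rho$.

\begin{lemma}[cf.\ \cite{Bar,Su}]\label{lem:normal}
Every Morse differential lies in $\cO_\rho$ for a unique pairing $\rho$, called its \emph{type}. It is acyclic if and only if $\rho\in\NR(\mu)$. Over $\FF_q$,
\[
\#\cO_\rho=(q-1)^{\#\{\text{bars of }\rho\}}\,q^{\Theta(\mu)-\iota(\rho)}.
\]
\end{lemma}

\begin{proof}
By induction, assume that $C_{[2,n]}$ is in normal form. The cycle $e_1\delta$ is a combination of lower ends and fixed points. Subtracting a combination of upper ends from $e_1$ removes the lower ends. If anything remains, take it as the new $e_j$, where $j$ is the least index that occurs in it. This proves existence.

The number $h(a,b)=\dim H(C_{[a,b]})$ counts the elements of $[a,b]$ that are not on a bar inside $[a,b]$. This gives the criterion for acyclicity. It also gives uniqueness, because for $a<b$
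\begin{equation}\label{eq:bars}
h(a+1,b)+h(a,b-1)-h(a,b)-h(a+1,b-1)=2\cdot\one_{\rho(a)=b}.
\end{equation}

In an automorphism $X$ of $\delta_\rho$, the row of a lower end is determined by $e_{a'}X=e_aX\delta_\rho$. The only conditions on the other rows are that $e_iX\delta_\rho$ vanish when $i$ is fixed and lie in $C_{[\rho(i),n]}$ when $i$ is an upper end. So the off-diagonal entries that are not free are exactly those counted by $A(\rho)$, and each bar ties two diagonal entries together. Now apply the orbit-stabilizer formula and Lemma~\ref{lem:A}.
\end{proof}

From now on, flags are complete and consist of graded subspaces. Any two flags admit a common adapted homogeneous basis. Their \emph{relative position} is the permutation that compares the two orderings of this basis.

Fix an interval $J=[k,l]$, possibly empty, called the \emph{block}. A bar is \emph{inner}, \emph{through} or \emph{outer} according as it has two ends, one end or no end in $J$. The \emph{coarse filtration} of $C$ forgets the members $C_{[j,n]}$ with $k<j\le l$, so that $C_J$ is one of its graded pieces. Define subspaces of $H=H(C_J)$ by
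\[
F_j=\im\bigl(H(C_{[j,l]})\to H\bigr)\quad(j\in J),\qquad
E_p=\begin{cases}\ker\bigl(H\to H(C_{[p,l]})\bigr)&(p<k),\\ \im\bigl(H(C_{[k,p]})\to H\bigr)&(p>l).\end{cases}
\]

\begin{lemma}\label{lem:block}
Let $C$ be an acyclic Morse complex with a block $J$.
\begin{enumerate}
\item Together with $0$ and $H$, the $F_j$ form a flag $F$ and the $E_p$ form a flag $E$. The type of $C$ is determined by its inner bars, its outer bars and the relative position of $E$ and $F$. Erasing the inner bars from the type does not change $(H,E,F)$ up to isomorphism.
\item Let $C'$ be another Morse complex with a block. Suppose a chain map $C\to C'$ respects the coarse filtrations and is a quasi-isomorphism on each graded piece. Then $C'$ is acyclic, it has the same outer bars as $C$, and the map carries $E$ to $E'$.
\item The flag $F$ depends only on $C_J$. Every graded automorphism of $H$ that preserves $F$ is induced by an automorphism of the Morse complex $C_J$.
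\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta=\delta_\sigma$. Then $H$ has the basis of those $e_i$, $i\in J$, with $\sigma(i)\notin J$. The subspace $F_j$ is spanned by those with $i\ge j$. The subspace $E_p$ is spanned by those with $p\le\sigma(i)<k$ if $p<k$, and by those with $\sigma(i)\notin(l,p]$ if $p>l$. Thus $F$ orders the through bars by their ends in $J$. The flag $E$ orders them by their other ends, read upward from $J$ to the top and then upward from the bottom to $J$. This proves (1).

For (2), the five lemma shows that the map is a quasi-isomorphism on every subquotient of the coarse filtration. Only such subquotients occur in the definition of $E$, and in \eqref{eq:bars} when $a,b\notin J$.

For (3), extend the automorphism by the identity on the inner bars.
\end{proof}

A \emph{modification} of a flag at $k$ replaces the member of codimension $k$ by a different one and keeps all the others. Over $\FF_q$ there are $q$ modifications if the two adjacent graded pieces have the same degree, and there is one otherwise. A positive braid is \emph{reduced} if any two strands cross at most once.

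\begin{lemma}[Bruhat decomposition]\label{lem:bruhat}
Let $F$ be a flag over $\FF_q$, and let $\beta$ be a reduced braid whose strands are graded by the pieces of $F$. Let $w$ be the permutation of $\beta$, and $\omega(\beta)$ the number of its crossings of degree $0$. Performing one modification at each crossing in turn produces every flag in position $w$ relative to $F$ exactly once. These $q^{\omega(\beta)}$ flags form one orbit under the graded automorphisms that preserve $F$.
\end{lemma}

\begin{proof}
In a single degree this is the Bruhat decomposition of the flag variety \cite[\S8.3]{Spr}. In general, a flag consists of a flag in each degree and an order in which the degrees are taken. Crossings of nonzero degree change only this order, and the strands of each degree form a reduced braid.
\end{proof}

\section{Augmentations}\label{sec:aug}

\subsection{Augmentation varieties with boundary conditions}
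The DGA of $\cT$ is generated by the chords of the left border, the crossings of Ng's resolution \cite{Ng}, a unit $t_b$ for each base point, and elements $v_{a,i}$ ($a\in\mathbb Z/n$, $i\ge1$) for each vertex. The last of these satisfy
\[
|v_{a,i}|=\bar\mu_a-\bar\mu_{a+i}-1,\qquad
\partial v_{a,i}=\one_{i=n}+\sum_{0<j<i}(-1)^{|v_{a,j}|-1}v_{a,j}v_{a+j,i-j}.
\]
The differential of a crossing counts immersed polygons. An \emph{augmentation} $\epsilon$ is a DGA map to a field placed in degree $0$.

We write this definition out one slice at a time, by cutting the polygons along vertical lines as in \cite{Siv,AB}. On a generic vertical line, let $\delta_{ab}$ be the value under $\epsilon$ of the sum of the left halves of polygons that meet the line between the strands $a$ and $b$. Then $\delta$ is a Morse differential. An augmentation consists of a Morse differential on the left border and, for each elementary piece in turn, a solution of the equations below. The solution and the differential $\delta$ on the left of the piece determine the differential $\delta'$ on its right.

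\medskip\noindent\textbf{(X) A crossing $c$ of the strands $k,k+1$.} The unknown is $x=\epsilon(c)$, which must be $0$ unless $|c|=0$. The equation is $\delta_{k,k+1}=0$. The matrix $\delta'$ is that of the same differential in the basis where $e_k,e_{k+1}$ are replaced by $e_{k+1},\ e_k-xe_{k+1}$.

\medskip\noindent\textbf{(V) A vertex $v$ of type $(\ell,r)$.} Write $\delta$ in blocks according to the strands above $v$, at $v$ and below $v$. The first unknown is a unipotent upper triangular $\ell\times\ell$ matrix $G$ of degree $0$. The second is $D=\sum_{j\ge0}u^jD_j$, where $u$ is a formal variable and $(D_j)_{ab}=\epsilon(v_{a,\,b-a+jn})$ for $1\le a,b\le n$. Thus $D_j$ has degree $1-2j$ with respect to $\bar\mu$, and $D_0$ is strictly upper triangular. Separating the left and right half-edges, write
\[
D_0=\begin{pmatrix}D_\sL&f\\0&D_\sR\end{pmatrix},\qquad D_1=\begin{pmatrix}h&*\\g&*\end{pmatrix}.
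\]
The equations are $\delta_{22}G+GD_\sL=0$ and $D^2=uI$, and
\begin{equation}\label{eq:V}
\delta'=\begin{pmatrix}
\delta_{11}&\delta_{12}Gf&\delta_{13}+\delta_{12}GhG^{-1}\delta_{23}\\
0&D_\sR&gG^{-1}\delta_{23}\\
0&0&\delta_{33}
\end{pmatrix}.
\end{equation}

Here are the polygons behind (V); compare \cite[Appendix~B.2]{ABS}. The resolution inserts a half twist to the left of $v$, with crossings $c_{ab}$, and $G=I+(\epsilon(c_{ab}))$. In the half twist each strand first descends and then ascends. So the lower boundary of a polygon turns there at most once and contributes $G$. The upper boundary may turn repeatedly, with a sign at each turn, and contributes $\sum_i(I-G)^i=G^{-1}$.

A polygon with positive corner at $c_{ab}$ either runs left or ends at $v$, which gives the first equation. The second equation is $\epsilon(\partial v_{a,i})=0$. A polygon entering from the right either misses $v$ or has one corner there. That corner lies between two right half-edges, above $v$, below $v$, or around the right side of $v$ from one left half-edge to another. These four cases give the terms of \eqref{eq:V} containing $D_\sR$, $f$, $g$ and $h$.

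\medskip\noindent\textbf{Base points and cusps.} A base point $b$, on a smooth strand or at a cusp, follows rule (V) with $n=2$. Indeed, $\bar\mu_1=\bar\mu_2+1$, so the only vertex generators of degree $0$ are $v_{1,1}$ and $v_{2,1}$. The equation $D^2=uI$ makes their values inverse to each other, and they play the roles of $t_b^{\pm1}$. A cusp without a base point follows the same rule with these two values set equal to $1$.

\begin{definition}
For normal rulings $\sigma,\tau$ of the two borders, $\Aug(\cT;\sigma,\tau)$ is the variety of augmentations whose left differential is $\delta_\sigma$ and whose right differential lies in $\cO_\tau$. Let $N_\cT(\sigma,\tau)$ be its number of $\FF_q$-points. The \emph{augmentation number} is
\[
\aug(\cT;\sigma,\tau;\FF_q)=q^{-\dim\Aug(\cT;\sigma,\tau)}N_\cT(\sigma,\tau).
\]
It is $0$ if the variety is empty.
\end{definition}

The variety has finite type, since only finitely many generators have degree $0$. In \cite{ABS} the $a$-th row of $\delta$ is multiplied by $(-1)^{\mu_a}$, which does not affect its type.

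\begin{lemma}\label{lem:base}
Adding a base point at a cusp that has none multiplies $N_\cT(\sigma,\tau)$ by $q-1$.
\end{lemma}

\begin{proof}
The edge through the cusp ends at a vertex or a base point, or else it has no right cusp and ends on the right border. Let $\gamma$ be the arc from the new base point $b$ to such an end. For $\lambda\in\FF_q^\times$, rescale by $\lambda$ the basis vectors of all strands and half-edges that lie on $\gamma$. This preserves (X) and (V), the left differential, and the type of the right differential. It multiplies $\epsilon(t_b)$ by $\lambda^{\pm1}$, because exactly one half-edge at $b$ lies on $\gamma$. So each orbit of $\FF_q^\times$ has $q-1$ elements and contains exactly one augmentation with $\epsilon(t_b)=1$.
\end{proof}

\subsection{Augmentations at a crossing}
Consider a crossing of the strands $k,k+1$, of degree $m$, and let $s=(k\ \ k+1)$. If $\sigma$ is a normal ruling with $\sigma(k)\neq k+1$, then the bars at $k$ and $k+1$ are interlaced in exactly one of $\sigma$ and $s\sigma s$. Call that one $\sigma^\times$ and the other $\sigma^\parallel$.

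\begin{lemma}\label{lem:crossing}
Let $\delta$ have type $\sigma\in\NR(\mu)$. If $\sigma(k)=k+1$, then \textup{(X)} has no solution. Otherwise the types of $\delta'$ are as follows.
\begin{itemize}
\item If $m\ne0$, the only solution gives $s\sigma s$.
\item If $m=0$ and $\sigma=\sigma^\times$, all $q$ solutions give $\sigma^\parallel$.
\item If $m=0$ and $\sigma=\sigma^\parallel$, one solution gives $\sigma^\times$ and $q-1$ solutions give $\sigma^\parallel$.
\end{itemize}
\end{lemma}

\begin{proof}
The solutions are the modifications of the flag at $k$ that consist of subcomplexes. This description is intrinsic, so we may take $\delta=\delta_\sigma$. The equation then says that $\sigma(k)\ne k+1$, and $x=0$ gives the type $s\sigma s$.

Let $m=0$ and $\sigma=\sigma^\times$. Then $e_k\mapsto e_k-xe_{k+1}$ extends to an automorphism of the Morse complex. If $k$ is an upper end and $k+1$ a lower end, fix all other basis vectors. Otherwise $k$ and $k+1$ are ends of the same kind with $\sigma(k)<\sigma(k+1)$, and we also send $e_{\sigma(k)}$ to $e_{\sigma(k)}-xe_{\sigma(k+1)}$. Hence all $q$ modifications have type $\sigma^\parallel$.

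So among the $q+1$ flags that agree with the given one away from $k$, one has type $\sigma^\times$ and $q$ have type $\sigma^\parallel$. Starting from one of the latter gives the last case.
\end{proof}

In particular, for a braid $\beta$ the matrix $N_\beta$ is the product of the matrices of its crossings.

\subsection{Augmentations at a vertex}
In what follows, a \emph{constant} is a number that depends only on the front and its Maslov potential. It does not depend on $q$ or on any pairing. The letter $c$ denotes a constant that may change from line to line.

\begin{lemma}\label{lem:higher}
A Morse differential $D_0$ extends to a solution of $D^2=uI$ only if it is acyclic. In that case it extends in $q^c$ ways.
\end{lemma}

\begin{proof}
The coefficient of $u^j$ in the equation reads
\[
D_0D_j+D_jD_0=Y_j,\qquad Y_j=\one_{j=1}I-\sum_{0<i<j}D_iD_{j-i}.
\]
For $j=1$ it forces $D_0$ to be acyclic. Then the complex of all $n\times n$ matrices, with the graded commutator $[D_0,\,\cdot\,]$ as differential, is acyclic too. So its space of cycles in each degree has constant dimension.

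Suppose the equations below order $j$ hold. The matrix $\sum_{i<j}u^iD_i$ commutes with its square, which is $uI-u^jY_j+O(u^{j+1})$. Hence $Y_j$ commutes with $D_0$. It is therefore a cycle, and so a boundary. The choices of $D_j$ thus form a coset of the cycles of degree $1-2j$, and that space is zero for large $j$.
\end{proof}

Let $\cE$ be an elementary graph with a vertex $v$ of type $(\ell,r)$. On each border, take as block the strands attached to $v$. A bar of $\rho\in\NR(v)$ is \emph{left}, \emph{right} or \emph{through} according as it has two ends, no end or one end in $\{1,\dots,\ell\}$. We attach the following data to $\rho$:
\begin{itemize}
\item $t$ is the number of through bars, so there are $(\ell-t)/2$ left bars;
\item $\alpha$ is the pairing of $\{1,\dots,\ell\}$ formed by the left bars, with $t$ fixed points;
\item $\beta$ is a reduced braid on $t$ strands that joins the two ends of each through bar, extended by the strands of $\cE$ that miss $v$.
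\end{itemize}
Normal rulings $\sigma,\tau$ of the two borders \emph{fit} $\rho$ if the inner bars of $\sigma$ are exactly the left bars of $\rho$, and the inner bars of $\tau$ are exactly its right bars. Erasing the inner bars then gives normal rulings $\sigma^\circ,\tau^\circ$ of the borders of $\beta$.

\begin{proposition}\label{prop:vertex}
Let $\delta$ have type $\sigma\in\NR(\mu)$. For every solution of \textup{(V)}, both $D_0$ and $\delta'$ are acyclic. The number of solutions with $D_0\in\cO_\rho$ and $\delta'\in\cO_\tau$ is $0$ unless $\sigma,\tau$ fit $\rho$, and then it is
\begin{equation}\label{eq:vertex}
q^{c}\,(q-1)^{\frac{r+t}2}\,q^{\iota(\alpha)-\iota(\rho)}\cdot q^{-\omega(\beta)}N_\beta(\sigma^\circ,\tau^\circ).
\end{equation}
\end{proposition}

\begin{proof}
There are $q^c$ matrices $G$, and conjugating $D$ by $\operatorname{diag}(G,I)$ reduces (V) to the case $G=I$. So let $G=I$ and $D_\sL=-\delta_{22}$. By Lemma~\ref{lem:higher}, $D_0$ is acyclic. Let $\rho$ be its type. As $D_\sL=-\delta_{22}$ and $D_\sR=\delta'_{22}$, the inner bars of $\delta$ and $\delta'$ are the left and right bars of $\rho$.

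\emph{Step 1: the type of $\delta'$.} The equation $D^2=uI$ gives
\[
\delta_{22}f=fD_\sR,\qquad fg=I+\delta_{22}h+h\delta_{22}.
\]
So $f$ is a chain map between the two blocks. It is a quasi-isomorphism, because $H(f)$ is the connecting map of the acyclic complex $D_0$. These two identities and $\delta_{22}\delta_{23}+\delta_{23}\delta_{33}=0$ show that
\begin{equation}\label{eq:phi}
\varphi=\begin{pmatrix}I&0&0\\0&f&h\delta_{23}\\0&0&I\end{pmatrix}
\qquad\text{satisfies}\qquad \delta\varphi=\varphi\delta'.
\end{equation}
By Lemma~\ref{lem:block}(2), $\delta'$ is acyclic, it has the outer bars of $\sigma$, and $H(f)$ carries $E$ to $E'$. Let $\tilde F$ be the flag in $H=H(\delta_{22})$ obtained by pulling back $F'$ along $H(f)$. By Lemma~\ref{lem:block}(1), the type of $\delta'$ is determined by $\sigma$, $\rho$ and the relative position of $E$ and $\tilde F$.

In particular, the type of $\delta'$ does not depend on $D_1,D_2,\dots$. By Lemma~\ref{lem:higher}, it remains to count the matrices $D_0$.

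\emph{Step 2: the flag $\tilde F$ is equidistributed.} Fix $\rho$ and $\tau$ such that $\sigma,\tau$ fit $\rho$. Let $\mathcal D$ be the set of $D_0\in\cO_\rho$ with $D_\sL=-\delta_{22}$. The map $D_0\mapsto D_\sL$ from $\cO_\rho$ to $\cO_\alpha$ is equivariant under upper triangular matrices of degree $0$, so its fibres have equal size. By Lemma~\ref{lem:normal},
\[
\#\mathcal D=\frac{\#\cO_\rho}{\#\cO_\alpha}=q^{c}(q-1)^{\frac{r+t}2}q^{\iota(\alpha)-\iota(\rho)}.
\]
The position of $\tilde F$ relative to $F$ depends only on the isomorphism class of $D_0$. Computing it on $\delta_\rho$ shows that it is the permutation $w$ of $\beta$.

An automorphism $X$ of the Morse complex $\delta_{22}$ acts on $\mathcal D$ by $f\mapsto Xf$. By Lemmas~\ref{lem:block}(3) and~\ref{lem:bruhat}, these automorphisms permute the $q^{\omega(\beta)}$ flags in position $w$ transitively. So each of these flags occurs as $\tilde F$ equally often.

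\emph{Step 3: comparison with the braid.} The block of $\delta_{\sigma^\circ}$ has zero differential. By Lemma~\ref{lem:block}(1) we may identify it with $H$ so that the flags $E$ and $F$ match. Every flag in this block consists of subcomplexes. So by Lemma~\ref{lem:bruhat}, the augmentations of $\beta$ that start at $\delta_{\sigma^\circ}$ correspond bijectively to the flags $\tilde F$ in position $w$.

The Morse complex at the right end of $\beta$ has no inner bars, the outer bars of $\sigma$, and the pair of flags $(E,\tilde F)$. By Step 1, its type is $\tau^\circ$ exactly when $\delta'$ has type $\tau$. Thus $N_\beta(\sigma^\circ,\tau^\circ)$ of the $q^{\omega(\beta)}$ flags lead to $\tau$, and \eqref{eq:vertex} follows.
\end{proof}

\begin{example}
Let $v$ have type $(3,3)$, with all potentials zero. An acyclic $D_0$ is just a matrix $f\in GL_3$, and the six sets $\cO_\rho$ are the Bruhat cells. Here $\Theta_v=6$, and $\iota(\rho)$ is the number of interlaced pairs of bars. So $A_v$ takes the values $6,5,5,4,4,3$, in agreement with \cite[\S5.2]{ABS}.
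\end{example}

\section{Rulings}\label{sec:rulings}

\subsection{Resolution of vertices and ruling polynomials}
Consider a front without vertices in which some crossings are \emph{marked}. A \emph{normal ruling} assigns a normal ruling to each generic vertical line, constant between crossings and cusps, subject to the following rules.
\begin{itemize}
\item At a cusp, the two branches form a bar, and the other bars continue.
\item At a crossing of the strands $k,k+1$, the ruling $\sigma$ on the left has $\sigma(k)\ne k+1$. The ruling on the right is either $s\sigma s$ or $\sigma$. The second case is a \emph{switch}. It is allowed only if the crossing is unmarked, has degree $0$, and $\sigma=\sigma^\parallel$.
\end{itemize}
We put $\chi=\#\{\text{right cusps}\}-\#\{\text{switches}\}$.

The \emph{resolution} of a vertex by $\rho\in\NR(v)$ is the following marked tangle \cite{ABK}, \cite[\S5.1]{ABS}. On the left, the ends of the left bars are joined by right cusps, one bar at a time. On the right, the ends of the right bars are joined by left cusps in the same way. All crossings so created are marked. In between, the remaining $t$ strands form the braid $\beta\beta^c\bar\beta^c$. Here $\beta\beta^c$ is the half twist, $\bar\beta^c$ is the mirror image of $\beta^c$, and the crossings of $\beta^c\bar\beta^c$ are marked.

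\begin{definition}
A \emph{normal ruling} of $\cT$ consists of an element $\rho_v\in\NR(v)$ for each vertex and a normal ruling of the resolved front. The \emph{ruling polynomial} is
\[
\langle\sigma|R(\cT;q,z)|\tau\rangle=\sum q^{\frac12\sum_vA_v(\rho_v)}z^{-\chi},
\]
summed over the normal rulings that restrict to $\sigma$ and $\tau$ on the borders.
\end{definition}

Regarding a base point as a bivalent vertex does not change this polynomial. Its only resolution is the original arc, and its $A_v$ is $0$.

\begin{proposition}\label{prop:gluing}
The gluing formula \eqref{eq:gluing} holds.
\end{proposition}

\begin{proof}
A normal ruling of $\cT^1\cdot\cT^2$ is a pair of normal rulings that agree on the common border. Both $\chi$ and $\sum_vA_v$ are additive.
\end{proof}

\subsection{Rulings of elementary graphs}
In this subsection and the next, $q$ is a prime power and $z=q^{1/2}-q^{-1/2}$, so that $q-1=q^{1/2}z$. For a positive braid $\beta$, let $\kappa(\beta)$ be the sum of $\eta(m)$ over the degrees $m$ of its crossings.

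\begin{lemma}\label{lem:braid}
For every positive braid $\beta$ without markings,
\[
q^{-\omega(\beta)}N_\beta(\sigma,\tau)=q^{\frac12(\iota(\sigma)-\iota(\tau)-\kappa(\beta))}\langle\sigma|R(\beta)|\tau\rangle .
\]
\end{lemma}

\begin{proof}
Both sides multiply as matrices under concatenation, so consider one crossing, of degree $m$. If $\sigma(k)=k+1$, both sides vanish. Otherwise only the two bars at the crossing change their contribution to $\iota$. Hence $\iota(\sigma)-\iota(s\sigma s)$ is $\eta(m)$ if $\sigma=\sigma^\times$, and $-\eta(-m)$ if $\sigma=\sigma^\parallel$.

For $m\ne0$ both values equal $\eta(m)$, and the identity reads $1=1$ at $\tau=s\sigma s$. For $m=0$ we have $\iota(\sigma^\times)=\iota(\sigma^\parallel)+1$ and $\kappa=1$. At $(\sigma^\times,\sigma^\parallel)$, $(\sigma^\parallel,\sigma^\times)$ and $(\sigma^\parallel,\sigma^\parallel)$, the right side is then $1$, $q^{-1}$ and $q^{-1/2}z$. These are the counts $q$, $1$ and $q-1$ of Lemma~\ref{lem:crossing} divided by $q$. All other entries vanish on both sides.
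\end{proof}

\begin{lemma}\label{lem:resolution}
Let $\cE$ be elementary with a vertex $v$, and let $\rho\in\NR(v)$. The sum of $z^{-\chi}$ over the normal rulings of the resolution that restrict to $\sigma,\tau$ is $0$ unless $\sigma,\tau$ fit $\rho$. In that case it is
\[
z^{-\frac{\ell-t}2}\langle\sigma^\circ|R(\beta)|\tau^\circ\rangle .
\]
\end{lemma}

\begin{proof}
Marked crossings are not switches. So $\sigma$ extends over the left part of the resolution if and only if it contains the left bars of $\rho$, and the extension is unique. The same holds for $\tau$ on the right.

We claim that a normal ruling of the half twist $\beta\beta^c$ pairs no two of its $t$ strands at the left end. By Lemma~\ref{lem:braid}, the half twist has an augmentation with the same boundary rulings. By Lemma~\ref{lem:bruhat}, the differential on the block of these $t$ strands then preserves two opposite flags. It therefore preserves each line of a homogeneous basis. Having degree $1$, it is zero, which proves the claim.

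If no two of the $t$ strands are paired at the left end, the same is true along the whole braid. Every normal ruling of $\beta$ then extends uniquely over the marked braid $\beta^c\bar\beta^c$, whose permutation is trivial. Finally, the resolution has $(\ell-t)/2$ right cusps.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\cE$ be elementary, with a crossing or a vertex. There is a constant $c$ such that, for all $q$, $\sigma$ and $\tau$,
\[
N_\cE(\sigma,\tau)=q^{c+\frac12(\iota(\sigma)-\iota(\tau))}z^{\hat B(\cE)}\langle\sigma|R(\cE)|\tau\rangle .
\]
\end{proposition}

\begin{proof}
For a crossing this is Lemma~\ref{lem:braid}. For a vertex we compare the terms belonging to each $\rho\in\NR(v)$. Both vanish unless $\sigma,\tau$ fit $\rho$, so assume that they do. By Proposition~\ref{prop:vertex} and Lemma~\ref{lem:braid}, the term on the left is
\[
q^{c+\frac12 P}\,z^{\frac n2}\cdot z^{-\frac{\ell-t}2}\langle\sigma^\circ|R(\beta)|\tau^\circ\rangle,
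\qquad
P=\frac{r+t}2+2\iota(\alpha)-2\iota(\rho)+\iota(\sigma^\circ)-\iota(\tau^\circ)-\kappa(\beta).
\]
By Lemmas~\ref{lem:resolution} and~\ref{lem:A}, it suffices to show that $P-\iota(\sigma)+\iota(\tau)+\iota(\rho)$ is a constant.

Let $\nu_1,\dots,\nu_t$ be the potentials of the $t$ strands at the left end of $\beta$. Let $\lambda_\sL$ and $\lambda_\sR$ be the sums of the terms of $\iota(\rho)$ that involve a left bar and a right bar, respectively. A left bar is never interlaced with a right bar. The terms involving a left bar depend only on the strands between its ends, so they are the same in $\rho$, $\alpha$ and $\sigma$. The same holds for a right bar in $\rho$ and $\tau$. Two through bars of $\rho$ are interlaced exactly when their strands do not cross in $\beta$. Therefore
\begin{align*}
\iota(\sigma)&=\iota(\sigma^\circ)+\lambda_\sL,&
\iota(\alpha)&=\lambda_\sL+\sum_{i<j}\theta(\nu_i-\nu_j),\\
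\iota(\tau)&=\iota(\tau^\circ)+\lambda_\sR,&
\iota(\rho)&=\lambda_\sL+\lambda_\sR+\sum_{i<j}\eta(\nu_i-\nu_j)-\kappa(\beta).
\end{align*}
Substituting and using $2\theta(m)-\eta(m)=(-1)^m$, we obtain
\[
P-\iota(\sigma)+\iota(\tau)+\iota(\rho)=\frac{r+t}2+\sum_{i<j}(-1)^{\nu_i-\nu_j}=\frac r2+\frac12\Bigl(\sum_i(-1)^{\nu_i}\Bigr)^2 .
\]
The two ends of a left bar have opposite parity, so $\sum_i(-1)^{\nu_i}=\sum_{a\le\ell}(-1)^{\mu_a}$. This is the Euler characteristic of the left block, which is a constant.
\end{proof}

\subsection{Augmentation numbers are ruling polynomials}

\begin{theorem}\label{thm:main}
Formula \eqref{eq:main} holds. If there is no normal ruling with the given boundary conditions, both sides are $0$.
\end{theorem}

\begin{proof}
We first show that there is a number $c'$, independent of $q$, such that
\begin{equation}\label{eq:count}
N_\cT(\rho_\sL,\rho_\sR)=q^{c'}z^{\hat B}\langle\rho_\sL|R(\cT;q,z)|\rho_\sR\rangle .
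\end{equation}
Adding a base point at a cusp multiplies the left side by $q^{1/2}z$, by Lemma~\ref{lem:base}. It also raises $\hat B$ by one and leaves $R$ unchanged. So we may assume that every cusp has a base point.

Now regard all base points as bivalent vertices, which does not change $\hat B$. Then $\cT$ is a concatenation of elementary graphs $\cE_1,\dots,\cE_m$, each with a crossing or a vertex. By Lemma~\ref{lem:crossing} and Proposition~\ref{prop:vertex}, acyclicity passes from left to right, and the count in each piece depends only on the type of the incoming differential. Hence $N_\cT=N_{\cE_1}\cdots N_{\cE_m}$ as matrices. Propositions~\ref{prop:local} and~\ref{prop:gluing} now give \eqref{eq:count}, since the factors $q^{\pm\iota/2}$ cancel at the interior borders.

If there is no normal ruling, the variety has no points over any finite field, and we are done. Otherwise, the ruling polynomial has nonnegative coefficients and $z\sim q^{1/2}$ as $q\to\infty$. So the right side of \eqref{eq:count} is asymptotic to a positive multiple of $q^{c'+(\hat B+d)/2}$. The Lang--Weil estimate \cite{LW} implies that a nonempty variety $X$ over $\FF_q$ satisfies
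\[
0<\limsup_{j\to\infty}\,q^{-j\dim X}\,\#X(\FF_{q^j})<\infty .
\]
Therefore $\dim\Aug(\cT;\rho_\sL,\rho_\sR)=c'+(\hat B+d)/2$. This holds in every positive characteristic, and hence also in characteristic $0$. Dividing \eqref{eq:count} by $q^{\dim\Aug}$ gives \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:invariance}
The ruling polynomial and the augmentation number are Legendrian isotopy invariants.
\end{corollary}

\begin{proof}
We use the following result of An, Bae and K\'alm\'an \cite[Theorem~3.10 and \S5]{ABK}. A front Reidemeister move induces a bijection of normal rulings that preserves the boundary conditions, $\chi$, and the matching of the half-edges at each vertex.

At a vertex, a move can only shift the window $1,\dots,n$ along the periodic sequence $\bar\mu$. Such a shift preserves $\Theta_v$, which is a sum over one period. It preserves $\iota(\rho_v)$ because interlacing is a cyclic notion and $\eta(m)=\eta(1-m)$. By Lemma~\ref{lem:A}, it preserves $A_v(\rho_v)$. So the ruling polynomial is invariant. By Theorem~\ref{thm:main}, so is the augmentation number.
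\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B.~H. An and Y.~Bae, \emph{A Chekanov--Eliashberg algebra for Legendrian graphs}, J. Topol. 13 (2020); arXiv:1803.05717.

\bibitem{ABK} B.~H. An, Y.~Bae and T.~K\'alm\'an, \emph{Ruling invariants for Legendrian graphs}, J. Symplectic Geom. 20 (2022); arXiv:1911.08668.

\bibitem{ABS} B.~H. An, Y.~Bae and T.~Su, \emph{Augmentations and ruling polynomials for Legendrian graphs}, Algebr. Geom. Topol. 22 (2022), 2079--2185; arXiv:1911.11563.

\bibitem{Bar} S.~A. Barannikov, \emph{The framed Morse complex and its invariants}, in Singularities and Bifurcations, Amer. Math. Soc., 1994, 93--115.

\bibitem{Che} Yu.~Chekanov, \emph{Differential algebra of Legendrian links}, Invent. Math. 150 (2002), 441--483.

\bibitem{CP} Yu.~Chekanov and P.~Pushkar', \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60 (2005), 95--149.

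\bibitem{Fuc} D.~Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations}, J. Geom. Phys. 47 (2003), 43--65.

\bibitem{GH} M.~Gorsky and F.~Haiden, \emph{Counting in Calabi--Yau categories, with applications to Hall algebras and knot polynomials}, arXiv:2409.10154.

\bibitem{Hai} F.~Haiden, \emph{Flags and tangles}, Quantum Topol. 12 (2021); arXiv:1910.04182.

\bibitem{HR} M.~B. Henry and D.~Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015); arXiv:1308.4662.

\bibitem{LW} S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem{Ng} L.~Ng, \emph{Computable Legendrian invariants}, Topology 42 (2003), 55--82.

\bibitem{NR} L.~Ng and D.~Rutherford, \emph{Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra}, Algebr. Geom. Topol. 13 (2013), 3047--3097.

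\bibitem{NS} L.~Ng and J.~Sabloff, \emph{The correspondence between augmentations and rulings for Legendrian knots}, Pacific J. Math. 224 (2006), 141--150.

\bibitem{Siv} S.~Sivek, \emph{A bordered Chekanov--Eliashberg algebra}, J. Topol. 4 (2011); arXiv:1004.4929.

\bibitem{Spr} T.~A. Springer, \emph{Linear Algebraic Groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{Su} T.~Su, \emph{Ruling polynomials and augmentations for Legendrian tangles}, arXiv:1707.04948.

\end{thebibliography}

\end{document}
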